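# Westbury's web basis from a product formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Westbury's growth algorithm attaches a vector $A(w)$ to each word $w$. His main theorem says that these vectors form a basis of $\bigotimes^r(V\oplus V^*)$, where $V$ is the vector representation of $U_q(\mathfrak{gl}_n)$. We give a short, complete proof. Cutting the diagram of a concatenated word into two triangles and a parallelogram shows that $A(w'w'')$ is a unit times $A(w')\otimes A(w'')$, plus terms whose first factor has higher weight. The theorem follows by induction on length. The argument uses only the weight grading and works over every commutative ring. We also obtain the bases of highest weight vectors and invariants without counting dimensions.

## 1. Introduction

Let $\Bbbk$ be a nonzero commutative ring and $q\in\Bbbk$ a unit. The main case is $\Bbbk=\mathbb Z[q,q^{-1}]$. Fix $n\ge2$. Weights are elements of $\mathbb Z^n$, and $\mu\ge\nu$ means that $\mu-\nu$ is a sum of simple roots $\alpha_i=e_i-e_{i+1}$.

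The *letters* $1,\dots,n$ and $\bar1,\dots,\bar n$ index the standard bases of $V$ and $V^*$. Their weights are $\operatorname{wt}(a)=e_a$ and $\operatorname{wt}(\bar a)=-e_a$. A word $w=w_1\cdots w_r$ indexes the tensor $v_w=v_{w_1}\otimes\cdots\otimes v_{w_r}$. Its *type* $u$ records which letters are barred, and $V(u)$ is the corresponding tensor product of copies of $V$ and $V^*$.

Write $x\succeq w$ if the words $x$ and $w$ have the same type and weight, and
$$\operatorname{wt}(x_1\cdots x_k)\ge \operatorname{wt}(w_1\cdots w_k)\quad\text{for all }k.$$
This is a partial order, because the weights of its prefixes determine a word. The vectors $A(w)$ are defined in Section 2.

**Theorem 1.** *For every word $w$,*
$$A(w)=c_w\,v_w+\sum_{x\succ w}c_{w,x}\,v_x,\qquad c_w\in\Bbbk^\times,\quad c_{w,x}\in\Bbbk .$$
*Hence the $A(w)$ with $w$ of length $r$ form a basis of $\bigotimes^r(V\oplus V^*)$, and those of type $u$ form a basis of $V(u)$.*

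Order the letters of each kind by decreasing weight: $1<\dots<n$ and $\bar n<\dots<\bar 1$. Looking at the first position where two words differ shows that $x\succ w$ implies $x<w$ lexicographically. So Theorem 1 contains Westbury's theorem [W, Theorem 4.5], including integrality, preservation of weight and lexicographic triangularity.

### Earlier proofs

The case $\mathfrak{sl}_2$ goes back to Frenkel and Khovanov [FK]. Khovanov and Kuperberg [KK] introduced the growth algorithm for $\mathfrak{sl}_3$ and proved its triangularity. The strategy of comparing webs with the tensor basis comes from these papers.

For general $n$, Westbury [W] writes each coefficient of $A(w)$ as a sum over *states*, which are labellings of all edges of the diagram by subsets of $\{1,\dots,n\}$. His proof rests on two global claims: no state has boundary word larger than $w$, and exactly one has boundary word $w$. The arXiv text exhibits that state but gives no argument excluding the others. In [W2] he sketches a diamond-by-diamond induction for an analogous statement for $\mathfrak{so}(7)$.

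Later work treats invariants or morphism spaces, and allows arbitrary exterior powers as tensor factors.

- Fontaine [F] proves that the invariant webs form a basis over $\mathbb C$ at $q=1$. He uses the geometric Satake correspondence and geodesics in the affine building.
- Elias [E] constructs the closely related light ladders over $\mathbb Z[q,q^{-1}]$. They are indexed by dominant paths, and he proves independence by evaluating them on weight vectors. Bodish [B] does the same in type $C_2$. The idea of following extreme weight vectors through a web, which we also use, appears in these papers.
- Russell and Tymoczko [RT] reorganise states into systems of coloured curves, called strandings. Bo et al. [Bo] determine leading terms through strandings and obtain bases of invariants that include Fontaine's.

### What is new

The basis theorem is Westbury's. Our contribution is its proof through the product formula (2) below, which I have not found in the literature on these webs. The formula resembles the triangularity of Lusztig's canonical basis in a tensor product [L, §27.3], but none of that theory is used.

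The whole proof is Section 3, and consists of one lemma and one induction. It computes a single matrix entry of a single diamond. It needs no states, strandings, cut paths, tableaux, web relations or geometry, and it does not use the operators $E_i,F_i$. It treats all words at once, whether dominant or not.

Section 4 deduces the statement on invariants, which [W, Corollary 4.6] records without proof. The deduction uses neither complete reducibility nor a character formula, so it also holds over every $\Bbbk$.

## 2. The vectors $A(w)$

This section recalls the construction of [W, §§2–4]. The rule for diamonds is also displayed in [F, §3.2]. Diagrams are read from bottom to top.

### Edges

For $0\le a\le n$, the exterior power $V(a)$ has a basis $v_I$ indexed by the $a$-element subsets of $\{1,\dots,n\}$. The weight of $v_I$ is $e_I=\sum_{i\in I}e_i$. The module $V(-a)=V(a)^*$ has the dual basis $\bar v_I$, of weights $-e_I$. Thus $V(0)=\Bbbk$, $V(1)=V$ and $V(-1)=V^*$. Put $\omega_a=e_1+\dots+e_a$.

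In any tensor product of modules $V(b)$ with $b\ge0$, let $h$ denote the product of the vectors $v_{\{1,\dots,b\}}$. In any tensor product of modules $V(-a)$ with $a\ge0$, let $\ell$ denote the product of the vectors $\bar v_{\{1,\dots,a\}}$. Since $e_I<\omega_{|I|}$ unless $I=\{1,\dots,|I|\}$, we have:

> **(E)** The weight of $h$ is strictly greater than that of every other basis tensor in its module. The weight of $\ell$ is strictly smaller than that of every other basis tensor in its module.

### Vertices

The quantum exterior algebra has multiplication and comultiplication
$$v_I\otimes v_J\mapsto(-q)^{-\pi(I,J)}v_{I\sqcup J},\qquad v_K\mapsto\sum_{I\sqcup J=K}q^{|I||J|}(-q)^{-\pi(I,J)}\,v_I\otimes v_J .$$
Here $\pi(I,J)=\#\{(i,j)\in I\times J:i>j\}$, and the product is zero if $I$ and $J$ meet. Cups and caps pair $v_I$ with $\bar v_I$, with a power of $q$ as coefficient. These are the usual generating intertwiners of web calculus [MOY, CKM].

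Bending legs with cups and caps gives a *merge* $V(s)\otimes V(t)\to V(s+t)$ and a *split* $V(s+t)\to V(s)\otimes V(t)$ whenever $|s|,|t|,|s+t|\le n$. Signs and powers of $q$ vary between authors. For Theorem 1 we need only the following property.

> **(U)** A matrix entry of a merge or split is a unit if its input and output basis tensors have the same weight, and is zero otherwise.

For the two displayed maps this holds because $e_I+e_J=e_K$ means exactly that $K=I\sqcup J$. Bending a leg multiplies entries by units and moves one term to the other side of the weight equation, so it preserves (U). In particular, all maps built from merges and splits preserve weight.

### The growth algorithm

Each letter gives a small triangle, pointing downwards, with a left label $b$ and a right label $a$:
$$(b,a)=(j,\,j-1)\ \text{ for the letter } j,\qquad (b,a)=(j-1,\,j)\ \text{ for the letter }\bar j .$$
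In both cases the letter has weight $\omega_b-\omega_a$. The triangle stands for the merge $V(b)\otimes V(-a)\to V(b-a)$, whose target is $V$ or $V^*$.

Given a word $w$, put its triangles in a row and fill in diamonds below them to form one large triangle. A diamond inherits a label $a$ on its upper left side and a label $b$ on its upper right side. Its lower left label $b'$ and lower right label $a'$ are
$$(b',a')=\begin{cases}(b,a)&\text{if }a\ne b,\\ (0,0)&\text{if }a=b.\end{cases}$$
So unequal labels cross and equal labels cancel. The diamond stands for a merge followed by a split,
$$V(b')\otimes V(-a')\longrightarrow V(b-a)\longrightarrow V(-a)\otimes V(b).$$
When $a=b$ this is a cup.

The labels on the two lower sides of the large triangle are the *left labels* and *right labels* of $w$. Let $L(w)$ be the product of the $V(b)$ over the left labels, and $R(w)$ the product of the $V(-a)$ over the right labels, both read from left to right. If $w$ has type $u$, its diagram is a map
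$$\Phi_w\colon L(w)\otimes R(w)\to V(u).$$
Westbury's vector is
$$A(w)=\Phi_w(h\otimes\ell).$$
It is homogeneous for the weight grading. For the empty word we put $A(\emptyset)=1$.

## 3. Proof of Theorem 1

Any parallelogram of diamonds in a diagram defines a map $P\colon L'\otimes R'\to R\otimes L$ from its two lower sides to its two upper sides. Here $L,L'$ are products of modules $V(b)$, and $R,R'$ are products of modules $V(-a)$, with $a,b\ge0$.

**Lemma 2.** *For every such parallelogram there is a unit $c$ such that*
$$P(h\otimes\ell)=c\;\ell\otimes h+\sum_{y\ne\ell,\ z\ne h}c_{y,z}\;y\otimes z, \tag{1}$$
*where $y$ and $z$ run over basis tensors of $R$ and $L$.*

*Proof.* It suffices to show that the coefficient $c$ of $\ell\otimes h$ is a unit. Indeed, every term $y\otimes z$ of $P(h\otimes\ell)$ then has the weight of $\ell\otimes h$, so (E) shows that $y=\ell$ if and only if $z=h$.

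We use induction on the number of diamonds. For a single diamond with upper labels $a,b$, both $h\otimes\ell$ and $\ell\otimes h$ have weight $\omega_b-\omega_a$. Exactly one basis vector of $V(b-a)$ has this weight: $v_{\{a+1,\dots,b\}}$ if $a\le b$, and $\bar v_{\{b+1,\dots,a\}}$ if $a>b$. By (U), $c$ is a product of two units.

Cut a larger parallelogram along a grid line into two smaller ones. Then
$$P=(P_2\otimes1)(1\otimes P_1)\qquad\text{or}\qquad P=(1\otimes P_2)(P_1\otimes1).$$
Expand $P_1(h\otimes\ell)$ by (1). In each term of the sum, $P_2$ leaves untouched either the factor $z\ne h$ (first case) or the factor $y\ne\ell$ (second case). So the sum contributes nothing to $c$, and $c$ is the product of the units for $P_1$ and $P_2$. ∎

*Proof of Theorem 1.* We use induction on the length of $w$. For a single letter, (U) says that $A(w)$ is a unit times $v_w$.

Let $w=w'w''$ be any factorisation into nonempty words. The diagram of $w$ consists of the diagrams of $w'$ and $w''$ and a parallelogram $P$:

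```
   ________________
   \      /\      /
    \ w' /  \ w''/
     \  /    \  /
      \/  P   \/
       \      /
        \    /
         \  /
          \/
```

That is, $\Phi_w=(\Phi_{w'}\otimes\Phi_{w''})(1\otimes P\otimes1)$. Applying this to $h\otimes\ell$ and using Lemma 2 gives the **product formula**
$$A(w'w'')=c\,A(w')\otimes A(w'')+\sum_{y\ne\ell,\ z\ne h}c_{y,z}\;\Phi_{w'}(h\otimes y)\otimes\Phi_{w''}(z\otimes\ell). \tag{2}$$

By induction $A(w')=\Phi_{w'}(h\otimes\ell)$ has weight $\operatorname{wt}(w')$. By (E), each $\Phi_{w'}(h\otimes y)$ in the sum lies in a strictly higher weight space. This has two consequences.

First, the sum does not involve $v_w$. The coefficient of $v_w$ in $A(w)$ is therefore the unit $c\,c_{w'}c_{w''}$. In particular, $A(w)$ has weight $\operatorname{wt}(w)$.

Second, if $v_x$ occurs in $A(w)$, then the prefix of $x$ of the same length as $w'$ has weight at least $\operatorname{wt}(w')$. The factorisation was arbitrary, so $x\succeq w$.

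Thus the matrix expressing the $A(w)$ in the tensor basis is triangular with units on the diagonal, and so it is invertible. ∎

## 4. Highest weight vectors and invariants

We now let the quantum group act, through its integral form with divided powers $E_i^{(m)},F_i^{(m)}$. The maps $\Phi_w$ are intertwiners, since merges and splits are. As in [W], the coproduct is $\Delta(E_i)=E_i\otimes K_iK_{i+1}^{-1}+1\otimes E_i$.

We use two standard identities [L, §§3.1, 23.1]. The first is
$$\Delta(E_i^{(m)})=1\otimes E_i^{(m)}+\sum_{t=1}^mE_i^{(t)}\otimes X_t \tag{3}$$
for certain elements $X_t$ of the integral form. The second says that, if $y$ has weight $\lambda$ and $d=\lambda_i-\lambda_{i+1}$, then
$$E_i^{(m)}F_i^{(m)}y=\sum_{t=0}^m\begin{bmatrix}d\\t\end{bmatrix}F_i^{(m-t)}E_i^{(m-t)}y. \tag{4}$$
The brackets are quantum binomial coefficients. For $d=-1$ they equal $(-1)^t$.

For $1\le i<n$, call a vector *$i$-highest* if $E_i^{(m)}$ kills it for all $m\ge1$. A vector is *$U_q(\mathfrak{sl}_n)$-invariant* if its weights lie in $\mathbb Z\omega_n$ and all $E_i^{(m)},F_i^{(m)}$ with $m\ge1$ kill it.

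**Corollary 3.** *Fix a type $u$, and let $w$ range over words of that type.*

1. *The $A(w)$ such that $i$ is not a right label of $w$ form a basis of the $i$-highest vectors in $V(u)$.*
2. *The $A(w)$ with all right labels in $\{0,n\}$ form a basis of the vectors that are $i$-highest for every $i$.*
3. *The $A(w)$ with all left and right labels in $\{0,n\}$ form a basis of the $U_q(\mathfrak{sl}_n)$-invariants. Those of weight zero among them form a basis of the $U_q(\mathfrak{gl}_n)$-invariants.*

*Proof.* Since $\Phi_w$ preserves weight, Theorem 1 gives
$$\operatorname{wt}(w)=\sum_{\text{left labels }b}\omega_b-\sum_{\text{right labels }a}\omega_a. \tag{5}$$

*Part 1.* Suppose that $i$ is not a right label of $w$. For $m\ge1$, the weight $\omega_b+m\alpha_i$ does not occur in $V(b)$, and $-\omega_a+m\alpha_i$ does not occur in $V(-a)$ when $a\ne i$. So every factor of $h\otimes\ell$ is $i$-highest. By (3), so is $h\otimes\ell$, and hence so is $A(w)$.

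For the converse, define the *leading word* of a nonzero vector to be the lexicographically largest $x$ such that $v_x$ occurs in it. It suffices to prove the following claim.

> If $y\ne0$ is $i$-highest and has leading word $w$, then $i$ is not a right label of $w$.

Indeed, by Theorem 1 we can then subtract a multiple of the $i$-highest vector $A(w)$ to lower the leading word, and repeat until nothing is left.

We prove the claim by induction on length, the empty word being trivial. Weight components of $i$-highest vectors are $i$-highest, so we may assume that $y$ has weight $\lambda=\operatorname{wt}(w)$. Write $w=sw'$ with $s$ a letter, and
$$y=v_s\otimes y'+\sum_{t<s}v_t\otimes y_t .$$
Then $y'$ has leading word $w'$. Raising the weight of a vector $v_t$ with $t\le s$ cannot produce $v_s$. So by (3), the $v_s$-component of $E_i^{(m)}y$ is $v_s\otimes E_i^{(m)}y'$. Thus $y'$ is $i$-highest, and by induction $i$ is not a right label of $w'$.

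Suppose that $i$ is a right label of $w$. It must come from the triangle of $s$, and it has crossed all the left labels of $w'$ without cancelling. So $i$ is not a left label of $w'$. It is not a left label of $s$ either, because the labels of a letter are distinct. Hence $i$ occurs exactly once as a right label of $w$, and never as a left label.

By (5), $\lambda_i-\lambda_{i+1}=-1$. Now (4) gives $E_i^{(m)}F_i^{(m)}y=(-1)^my$ for every $m$. But $F_i^{(m)}y=0$ for large $m$, so $y=0$. This contradiction proves the claim.

*Part 2.* The submodules in part 1 are spanned by subsets of a single basis. Their intersection is therefore spanned by the intersection of those subsets.

*Part 3.* By part 2, an invariant is a combination of vectors $A(w)$ with right labels in $\{0,n\}$ and weight in $\mathbb Z\omega_n$. By (5), the left labels of these words also lie in $\{0,n\}$. Conversely, if all left and right labels lie in $\{0,n\}$, then $L(w)\otimes R(w)$ is a power of the determinant representation, so $A(w)$ is invariant. The $U_q(\mathfrak{gl}_n)$-invariants are the weight-zero part of the $U_q(\mathfrak{sl}_n)$-invariants. ∎

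Westbury calls the two sums in (5) $H(w)$ and $D(w)$. Part 3 is his Corollary 4.6, with the condition $H=D=0$ read in the weight lattice of $\mathfrak{sl}_n$. For example, the invariant in $V\otimes V^*$ is $A(n\bar n)$, for which $H=D=\omega_n$.

## 5. Remarks

**Conventions.** The proof of Theorem 1 does not depend on how the vertices are normalised. It also applies to the $\mathfrak{sl}_n$ form of the algorithm, in which labels are read modulo $n$ and $V(-a)$ is identified with $V(n-a)$. One takes weights modulo $\mathbb Z\omega_n$, and (E) and (U) still hold. In that form, the $n$ barred triangles are the $n$ unbarred ones with their arrows reversed. For mirror-image diagrams, replace prefixes by suffixes.

**Westbury's claims about states.** Take $\Bbbk=\mathbb Z$ and replace every nonzero entry of every merge and split by $1$. Property (U) still holds, so Section 3 applies. The coefficient of $v_x$ in $A(w)$ now counts the states with boundary word $x$. Hence there is no such state unless $x\succeq w$, and there is exactly one when $x=w$.

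**Other exterior powers.** The same proof covers factors $V(p)$ with $1\le p\le n$. Take the $p$-element subsets $I$ as letters. Write $e_I=(\epsilon_1,\dots,\epsilon_n)$ and $\epsilon_{n+1}=0$, so that $e_I=\sum_j(\epsilon_j-\epsilon_{j+1})\omega_j$. Give the triangle of $I$ a left label $j$ for each coefficient $+1$ and a right label $j$ for each coefficient $-1$. Let the labels increase away from the bottom vertex, and merge the strands in increasing order of label. Up to reflection and reduction modulo $n$, these are Fontaine's triangles [F, §3.1].

Each partial sum
$$\sum_{j\le k}(\epsilon_j-\epsilon_{j+1})\omega_j=\sum_{j\le k}(\epsilon_j-\epsilon_{k+1})e_j$$
has the form $\pm e_J$. So (U) shows that $A(I)$ is a unit times $v_I$, which is all that Section 3 requires of a letter. Section 4 requires in addition that the labels of a letter be distinct, as they are here, and that the total order on letters refine decreasing weight. With any such order, Theorem 1 and Corollary 3 hold for these webs too. This does not give Fontaine's further comparison with the Satake basis.
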